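\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Spectrum of the magnitude of temperature gradients in a smooth random flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that the {\it magnitude} $G$ of the temperature gradient behaves, after averaging, like a scalar in a smooth flow, and so has a $-1$ spectrum. We solve this problem without closure assumptions for a passive temperature $T$ in a smooth, isotropic, white-in-time Gaussian flow, in the limit of vanishing diffusivity $D$. Local averages of $\sqrt D\,G$ are given by the length of a vector that obeys a closed equation, in which stretching survives and diffusion becomes a cubic damping. We prove that the structure functions of this length have one exponent for all orders $p\ge1$, equal to $1/2$ in two dimensions and $3/7$ in three. The spectral exponent of $G$ is therefore $-3/2$ or $-10/7$, while that of $T$ is $-1$. The dissipation-like fields of $T$ and $G$ share these exponents, and the limit of the second is the square of the limit of the first.
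\end{abstract}

\maketitle

Much is known about a scalar mixed by a smooth flow. Versions of its $-1$ spectrum \cite{batc,kr} are now proved for several classes of velocity fields (see \cite{bbp,lm,bc} and the references there). Far less is known about the magnitude $G$ of its gradient. Sreenivasan, Bershadskii and Niemela \cite{sbn} stressed that the spectrum of $G$ cannot be read off that of $T$. They argued that an average over gradient directions reduces the equation for $G$ to that of a scalar in a smooth flow. From this they inferred a $-1$ spectrum and a logarithmic autocorrelation, in agreement with their convection data. The exact results on $G$ that we know of for smooth flows concern a single point \cite{cfk,gk,bf}. They take the velocity to be linear in space, which removes the effect studied below. Here we derive the averaged equation and its two-point exponents in Kraichnan's model with a general smooth velocity. To our knowledge these exponents are new. The model represents a passive temperature at large Prandtl number. It tests the inference from a smooth velocity to a $-1$ law for $G$, but does not describe the buoyant inertial range measured in Ref.\ \cite{sbn}.

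We consider the stationary solution in $\mathbb R^d$, $d=2$ or $3$, of
$$
\frac{\partial T}{\partial t}=-({\bf v}\cdot\nabla)T+D\nabla^2T+f,\qquad \nabla\cdot{\bf v}=0. \eqno{(1)}
$$
The fields ${\bf v}$ and $f$ are independent, centered, Gaussian and white in time (in the Stratonovich sense). Their laws are invariant under translations, rotations and reflections. Their spatial covariances are nonzero, smooth and rapidly decaying with all derivatives, and that of the source, $\Phi(r)$, has zero integral. They are otherwise arbitrary. We fix the units of temperature and time by $\Phi(0)=d-1$ and, at coincident points,
$$
\langle\partial_jv_i(t)\,\partial_lv_k(t')\rangle=\frac1d\left[(d+1)\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk}\right]\delta(t-t'). \eqno{(2)}
$$
We put $\lambda=(d-1)/2$ and $\kappa=(d-1)/d$, and write $C,c$ for positive constants.

Apart from the source, and with $\hat{\bf n}=\nabla T/G$, the magnitude obeys
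$$
\frac{\partial G}{\partial t}+({\bf v}\cdot\nabla)G=D\nabla^2G-\left[\hat n_i\hat n_j\partial_jv_i+D(\partial_j\hat n_i)^2\right]G. \eqno{(3)}
$$
The closure of Ref.\ \cite{sbn} discards the bracket after averaging. We shall find that both stretching and diffusion survive. There is a stationary vector field $\bm\gamma$, determined up to sign by ${\bf v}$ alone, which obeys
$$
\frac{d\gamma_i}{dt}=-\frac{\partial v_j}{\partial x_i}\gamma_j-g^2\gamma_i,\qquad g=|\bm\gamma|, \eqno{(4)}
$$
along fluid trajectories. There is also a constant $0<c_1\le1$ such that, as $D\to0$,
$$
\int_\Omega\sqrt D\,G\,d{\bf x}\to c_1\int_\Omega g\,d{\bf x},\qquad
D\langle G({\bf x})G({\bf x}')\rangle\to c_1^2\langle g({\bf x})g({\bf x}')\rangle. \eqno{(5)}
$$
The first limit holds in mean for every bounded region $\Omega$, and the second for all ${\bf x}\ne{\bf x}'$. Our main result is that, for every $p\ge1$ and as $r\to0$,
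$$
\langle|g({\bf x}+{\bf r})-g({\bf x})|^p\rangle=r^{\zeta+o(1)},\qquad
\zeta=\begin{cases}1/2,&d=2,\\ 3/7,&d=3.\end{cases} \eqno{(6)}
$$
We prove (4), (5) and (6) in this order.

Let $t\ge0$ now count time into the past. Let ${\bf X}_t$ be the position at time $-t$ of the particle found at ${\bf x}$ at time $0$, and ${\cal F}_t$ the history of ${\bf v}$ and $f$ in between. Denote by $J_{s,t}$ the Jacobian matrix of the flow from $-s$ to $-t$ along this trajectory, and put $J_t=J_{0,t}$. The flow is smooth, preserves volume and has independent stationary increments \cite{kunita}. During the step $[j,j+1]$ its first three derivatives and its inverse Jacobian are bounded, within distance $2$ of ${\bf X}_j$, by a rotation-invariant variable $L_j\ge1$. This variable is independent of ${\cal F}_j$ and has all moments. We let it absorb constants and its own powers.

Write $J_t=O_tU_t$, with $O_t$ orthogonal and $U_t$ upper triangular with diagonal $e^{b_i(t)}$. The matrices $U_{s,t}=U_tU_s^{-1}$ are independent for disjoint intervals. The vector ${\bf b}$ is a Brownian motion with drifts $\lambda_i=(d+1)/2-i$ and covariance $\delta_{ik}-1/d$ per unit time \cite{lejan,bh,fgv}. Thus $\lambda_1=\lambda$ and
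$$
\frac1t\ln\langle e^{\bm\omega\cdot{\bf b}(t)}\rangle=\sum_i\omega_i\lambda_i+\frac12\sum_i\omega_i^2-\frac1{2d}\Big(\sum_i\omega_i\Big)^2. \eqno{(7)}
$$
We shall use the following {\it path expansion}. When $U_{s,t}$ is written as a product of unit steps, its $(i,k)$ entry becomes a sum over paths of an index that descends from $k$ at time $s$ to $i$ at time $t$. A path has at most two jumps. It gains the factor $e^{\Delta b_l}$ while it stays at $l$, and at most $L_j$ for a jump during step $j$. Since $b_l-b_1$ has negative drift for $l>1$, H\"older's inequality and (7) allow us to sum over paths. For small $q>0$ we obtain
$$
\langle\Psi_j^q\rangle<\infty,\qquad \Psi_j=\sup_{t\ge j}\|J_{j,t}\|\,e^{b_1(j)-b_1(t)}, \eqno{(8)}
$$
where $\Psi_j$ is independent of ${\cal F}_j$ and its law does not depend on $j$.

By Oseledets' theorem there is a unit vector ${\bf n}$ with $J_t/\|J_t\|-{\bf e}_t{\bf n}^T\to0$ almost surely, where ${\bf e}_t$ is the leading left singular vector of $J_t$. When signs matter, we take the first components of ${\bf n}$ and $J_t^T{\bf e}_t$ positive. Define
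$$
{\bf k}_s=J_s^{-T}{\bf n},\qquad A=\int_0^\infty|{\bf k}_s|^2ds,\qquad \bm\gamma={\bf n}/\sqrt{2A}. \eqno{(9)}
$$
The same construction at $({\bf X}_s,-s)$ gives ${\bf n}_s\parallel{\bf k}_s$ and $A_s$. These are independent of ${\cal F}_s$. By isotropy the line along ${\bf n}_s$ is uniformly distributed and independent of $A_s$. In forward time ${\bf k}$ is transported like a gradient without diffusion, and $\bm\gamma={\bf k}/(2\int_{-\infty}^t|{\bf k}|^2dt')^{1/2}$. Differentiation gives (4), which is also the equation for the inverse thickness of a single lamella \cite{ranz,bf}.

Because (2) is invariant under transposition, $-\ln|{\bf k}_s|=\ln|J_s^T{\bf n}_s|$ is a Brownian motion with drift $\lambda$ and variance $\kappa$ per unit time. Dufresne's identity \cite{duf} states that $\int_0^\infty e^{-2(B_s+\mu s)}ds$, for a standard Brownian motion $B$, has the law of $1/(2\Gamma_\mu)$, with $\Gamma_\mu$ a gamma variable of shape $\mu$. Hence $g^2$ has the law of $\kappa\Gamma_{d/2}$. Up to sign, $\bm\gamma$ at one point is therefore Gaussian with variance $\kappa/2$ per component. This Gaussian law was found for $d=2$ in Ref.\ \cite{cfk}.

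By (8), $\|J_{s,t}\|/\|J_t\|\le L_j\Psi_je^{-b_1(j)}$ with $j=\lfloor s\rfloor$, and the right side is almost surely square integrable in $s$. With $I_t=\int_0^t{\rm tr}\,(J_{s,t}J_{s,t}^T)\,ds$, dominated convergence gives
$$
\frac{I_t}{\|J_t\|^2}\to A,\qquad \int_0^t\big\|I_t^{-1/2}J_{s,t}-A^{-1/2}{\bf e}_t{\bf k}_s^T\big\|^2ds\to0\qquad(t\to\infty). \eqno{(10)}
$$

Let us now prove (5). We separate recent stretching from remote forcing, as was done at one point in Ref.\ \cite{cfk}. The temperature is the integral of $f$ along a backward path with added noise $\sqrt{2D}\,d{\bf W}$, averaged over the Brownian motion ${\bf W}$. Its covariance is $C_D=\int_0^\infty P_t\Phi\,dt$, where $P_t$ has the generator $\frac12r^{1-d}\partial_r\,r^{d-1}(S+4D)\partial_r$ \cite{kr,fgv}. Here $S(r)=\kappa r^2+O(r^4)$ is the variance per unit time of the longitudinal velocity increment, which is positive for $r>0$. Thus
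$$
C_D'(r)=-\frac{2r^{1-d}}{S(r)+4D}\int_0^r\Phi(s)s^{d-1}ds,\qquad C_D(\infty)=0. \eqno{(11)}
$$
It follows that $|C_D'|\le C/r$ uniformly in $D\ge0$, and that $rC_0'\to-2$ as $r\to0$. For the magnified profile $\theta({\bf y})=T({\bf x}+\sqrt D{\bf y})-T({\bf x})$ we get
$$
\langle\theta({\bf y})^2\rangle\to2\ln(1+\kappa y^2/4), \eqno{(12)}
$$
locally uniformly with all derivatives.

Fix a small length $\rho$. Let $\tau$ be the first time at which $2DI_t=\rho^2$, and put ${\bf e}={\bf e}_\tau$. Averaging over a standard normal variable $\xi$, define
$$
\Theta_{\rho,D}(u)=\big\langle T({\bf X}_\tau+\rho(u+\xi){\bf e},-\tau)-T({\bf X}_\tau+\rho\xi{\bf e},-\tau)\big\rangle_\xi. \eqno{(13)}
$$
This process has stationary increments. It is independent of ${\cal F}_\tau$, by the strong Markov property, homogeneity and isotropy. Let $\tilde{\bm\gamma}$ be the conditional mean of $\bm\gamma$ given ${\cal F}_\tau$. As $D\to0$ we have $\tau\to\infty$, so that $\tilde{\bm\gamma}\to\bm\gamma$ with all moments. We claim that
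$$
\langle(\theta-\tilde\theta)^2\rangle\to0,\qquad \tilde\theta({\bf y})=\Theta_{\rho,D}(\tilde{\bm\gamma}\cdot{\bf y}), \eqno{(14)}
$$
when first $D\to0$ and then $\rho\to0$. The next two paragraphs refer to this iterated limit.

Let ${\bf X}_t+{\bf z}_t$ be the noisy path from ${\bf x}+\sqrt D{\bf y}$. Its linear approximation is $\bar{\bf z}_t=\sqrt D\,J_t{\bf y}+\sqrt{2D}\int_0^tJ_{s,t}\,d{\bf W}_s$. The Burkholder and Gronwall inequalities bound the error made in step $j$ by $L_j(|{\bf z}_j|^2+D)$, where the enlarged $L_j$ still has bounded conditional moments. Therefore
$$
\frac{|{\bf z}_t-\bar{\bf z}_t|}{\sqrt D\,e^{b_1(t)}}\le\Big(1+\max_{j<t}\frac{|{\bf z}_j|^2}{De^{2b_1(j)}}\Big)\sum_{j<t}L_j\Psi_j\sqrt D\,\big(e^{b_1(j)}+e^{-b_1(j)}\big). \eqno{(15)}
$$
At $t=\tau$ the sum tends to zero in probability. Indeed, its second part is $\sqrt D$ times a tight variable. For the first part, (10) shows that $\sqrt De^{b_1(j)}\le\sqrt\rho$ for all $j<\tau$, with probability tending to one. The walk $b_1(j)$ visits each unit interval a bounded mean number of times, so the terms obeying this inequality have a sum with $q$th moment $O(\rho^{q/2})$ for small $q$. Moreover, $\sup_t|\bar{\bf z}_t|/(\sqrt De^{b_1(t)})$ is finite by (8) and does not depend on $D$. Induction in $j$ then makes the left side of (15) tend to zero. With (10) we obtain
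$$
{\bf z}_\tau/\rho-(\tilde{\bm\gamma}\cdot{\bf y}+\xi_1)\,{\bf e}\to0,\qquad \xi_1=A^{-1/2}\int_0^\infty{\bf k}_s\cdot d{\bf W}_s, \eqno{(16)}
$$
in probability. The variable $\xi_1$ is standard normal and independent of ${\bf v}$.

Let $V({\bf z})$ be the conditional mean of $\tilde\theta\,T({\bf X}_\tau+\rho{\bf z},-\tau)$ given ${\cal F}_\tau$. Since $|C_D(r)-C_D(r')|\le C|\ln(r/r')|$, the function $\langle C_D(\rho|{\bf z}-\xi{\bf e}|)\rangle_\xi$ is H\"older continuous of order $1/2$ in ${\bf z}$, uniformly in $\rho$ and $D$. Hence so is $V$, and $|V|\le C|\tilde{\bm\gamma}\cdot{\bf y}|^{1/2}$. The source acting after time $-\tau$ is uncorrelated with $\tilde\theta$. Thus $\langle\theta\tilde\theta\rangle$ is the difference of $\langle V({\bf z}_\tau/\rho)\rangle$ between the paths started at ${\bf y}$ and at ${\bf 0}$. By (16), $\langle\theta\tilde\theta\rangle-\langle\tilde\theta^2\rangle\to0$. Finally, the logarithmic form of $C_0$ and the Gaussian law of $\bm\gamma$ give
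$$
\langle\tilde\theta^2\rangle\to4\big\langle\ln|\bm\gamma\cdot{\bf y}+\sqrt2\,\xi|-\ln|\sqrt2\,\xi|\big\rangle=2\ln(1+\kappa y^2/4).
$$
This is exactly (12), and (14) follows. All derivatives of $\theta$ and $\tilde\theta$ have bounded variances, by (12) and the bound on $C_D'$. Interpolation therefore extends (14) to every Sobolev norm on a ball.

Next let $D\to0$ at fixed $\rho$. In law, $\Theta_{\rho,D}(u)$ is the integral of $T$ against a fixed signed measure on a line. The part produced by the source during the last $t_*$ units of time converges in mean square, because noisy paths converge to fluid paths and $\Phi$ is bounded and continuous. The variance of the rest is the integral of $P_{t_*}C_D=C_D-\int_0^{t_*}P_t\Phi\,dt$ against a radial density. This density is $O(r^{1-d})$ with Gaussian decay, so it lies in $L^{4/3}(\mathbb R^d)$, and the integral converges to its value at $D=0$. There $C_0$ lies in every $L^p$, $p<\infty$, and $P_t$ is a symmetric Markov semigroup with no nonzero invariant function in $L^2$. So $P_{t_*}C_0\to0$ as $t_*\to\infty$ in $L^2$, and by interpolation in $L^4$. Consequently $\Theta_{\rho,D}$ has a limit $\Theta_\rho$. Up to an arbitrarily small error, it depends only on a bounded time window $[\tau,\tau+t_*]$.

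For two distinct points these windows are far apart. By (10), $b_1(\tau)=\lambda t_0+O(1)$, where $\lambda t_0=\ln(\rho/\sqrt D)$. With primes for the second point, this gives $\lambda(\tau-\tau')=b_1'(t_0)-b_1(t_0)+o(\sqrt{t_0})$ in probability. The distance between the trajectories is a diffusion with the infinite speed measure $r^{d-1}dr$, so it spends a vanishing fraction of time in bounded sets. The cross variation of $b_1$ and $b_1'$ is thus $o(t_0)$, and the martingale central limit theorem gives $|\tau-\tau'|\to\infty$ in probability. Applying the Markov property at the later time and then at the earlier one, we find that the two processes (13) become independent of each other and of every fixed ${\cal F}_s$.

For small $D$, the law of $(\bm\gamma,\theta)$ is therefore close to that of $(\bm\gamma,\Theta_\rho(\bm\gamma\cdot{\bf y}))$ in the mean-square Wasserstein distance, with an error that vanishes with $\rho$. The first law does not depend on $\rho$, and the second does not depend on $D$. Both families are thus Cauchy. Since $\bm\gamma\ne0$, the processes $\Theta_\rho$ converge to a smooth process $\Theta$ with stationary increments, and
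$$
\big(\sqrt D\,\nabla T,\ D\,\nabla\nabla T\big)({\bf x})\to\big(\Theta'(0)\,\bm\gamma,\ \Theta''(0)\,\bm\gamma\bm\gamma^T\big). \eqno{(17)}
$$
The convergence is in law, jointly with ${\bf v}$, and with uniformly integrable squares. The process $\Theta$ is independent of ${\bf v}$, and two distinct points carry independent copies. From (12), $D\langle G^2\rangle\to\lambda=\langle g^2\rangle$ and $D^2\langle|\nabla\nabla T|^2\rangle\to\kappa^2d(d+2)/4=\langle g^4\rangle$. Hence $\langle\Theta'^2\rangle=\langle\Theta''^2\rangle=1$.

Take a bounded continuous function of the left side of (17), and subtract the $\Theta$-average of the same function of the right side. The mean product of these differences at distinct points tends to zero, so their integral over $\Omega$ vanishes in mean square. Uniform integrability extends this, in mean, to functions of quadratic growth. This and (17) prove (5), with $c_1=\langle|\Theta'(0)|\rangle$.

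We turn to the {\it upper bound} in (6). Fix $\alpha$ with $1/3<\alpha<\zeta$, and take $\beta$ slightly below $1-\alpha$. Then $\alpha<\beta$, $\alpha+\beta<1$ and $2\beta-\alpha<1$. For an integer $j$ and $w=({\bf a},a_0)\in\mathbb R^{d+1}$ define
$$
K_jw=\big(J_j^T{\bf a},\ (J_{s,j}^T{\bf a})_{0\le s\le j},\ a_0\big),\qquad F_j(w)=\frac{J_j^T{\bf a}}{|K_jw|}, \eqno{(18)}
$$
where the middle entry carries the norm of $L^2(ds)$. Values of $F_j$ are compared up to sign. For the unit vector $w_j\propto({\bf n}_j,\sqrt{A_j})$, Eq.\ (9) gives $F_j(w_j)={\bf n}/\sqrt{1+A}\equiv\hat{\bm\gamma}$ for every $j$.

The Gram matrix of $K_j$ is ${\rm diag}(H_j,1)$, with $H_j=J_jJ_j^T+\int_0^jJ_{s,j}J_{s,j}^T\,ds$. Let $M_j\ge N_j$ be the two largest singular values of $K_j$, and put $m_j=N_j/M_j$. Since $\|J_j\|\ge1$, we have $N_j\ge1$, and $M_j$ belongs to the leading eigenvector ${\bf u}_1$ of $H_j$. For unit vectors $w,w'$ let $\psi$ be the larger of $|{\bf a}\cdot{\bf u}_1|^{-1}$ and $|{\bf a}'\cdot{\bf u}_1|^{-1}$. Both images under $K_j$ have length at least $M_j/\psi$ and lie within an angle $m_j\psi$ of the leading singular line. Their exterior product is at most $M_jN_j|w\wedge w'|$. Hence
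$$
|F_j(w)-F_j(w')|\le C\min\big(1,\,m_j\psi,\,m_j\psi^2|w\wedge w'|\big)\le C\psi^{\alpha+\beta}m_j^\beta\min\big(m_j,|w\wedge w'|\big)^\alpha. \eqno{(19)}
$$

Let primes refer to the trajectory through ${\bf x}+{\bf r}$, and put ${\bf R}_j={\bf X}_j'-{\bf X}_j$. We go from $\hat{\bm\gamma}'=F_0(w_0')$ to $\hat{\bm\gamma}$ through the sequence $F_j(w_j')$. We have $F_{j+1}(w'_{j+1})=F_j(\tilde w_j)$, where $\tilde w_j$ is obtained from $w'_{j+1}=({\bf a},a_0)$ by normalizing
$$
\Big(J_{j,j+1}^T{\bf a},\ \Big[a_0^2+\int_j^{j+1}|J_{s,j+1}^T{\bf a}|^2ds\Big]^{1/2}\Big).
$$
The same rule with primed Jacobians gives $w_j'$, up to the immaterial sign of ${\bf a}$. So $|\tilde w_j\wedge w_j'|\le L_j|{\bf R}_j|$ when $|{\bf R}_j|\le1$. Given ${\cal F}_j$, each of $w_j$, $w_j'$ and $\tilde w_j$ has the law of $w_0$. Thus $\psi$ has bounded conditional moments of every order below $1$.

We stop at the first index $\sigma$ with $|{\bf R}_\sigma|>c_0m_\sigma$, where $c_0$ is small, and there jump from $F_\sigma(w_\sigma')$ to $F_\sigma(w_\sigma)=\hat{\bm\gamma}$. Applying (19) to each step and to the jump gives
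$$
\langle|\hat{\bm\gamma}-\hat{\bm\gamma}'|\rangle\le Cc_0^{-\alpha}\sum_{j\ge0}Q_j,\qquad Q_j=\big\langle|{\bf R}_j|^\alpha m_j^\beta\,1_{j\le\sigma}\big\rangle. \eqno{(20)}
$$
(To allow for $\sigma=\infty$, stop no later than a large fixed $j$. The extra error $C\langle m_j^{\alpha+\beta}\rangle$ tends to zero by (22) below.) As long as the separation stays below $1$, Taylor's formula gives
$$
|{\bf R}_j-J_j{\bf r}|\le\sum_{i<j}\|J_{i+1,j}\|\,L_i|{\bf R}_i|^2. \eqno{(21)}
$$
The key estimates, proved in the next two paragraphs, are
$$
m_{i+1}\le L_im_i,\qquad \big\langle\|J_{i,j}\|^\alpha m_j^\beta\,\big|\,{\cal F}_i\big\rangle\le Ce^{-c(j-i)}m_i^{\beta-\alpha}. \eqno{(22)}
$$
For $i<\sigma$ we have $|{\bf R}_i|^{2\alpha}m_i^{\beta-\alpha}\le c_0^\alpha|{\bf R}_i|^\alpha m_i^\beta$. So (21) and (22) yield
$$
Q_j\le Cr^\alpha e^{-cj}+Cc_0^\alpha\sum_{i<j}e^{-c(j-i)}Q_i,
$$
and $\sum_jQ_j\le Cr^\alpha$ if $c_0$ is small enough. Now $|\bm\gamma-\bm\gamma'|\le C(1+g+g')^3|\hat{\bm\gamma}-\hat{\bm\gamma}'|$, where $|\hat{\bm\gamma}|\le1$ and $g$ has Gaussian tails. H\"older's inequality gives $\langle|\bm\gamma-\bm\gamma'|^p\rangle\le r^{\alpha-o(1)}$ for $p\ge1$, and we let $\alpha\to\zeta$.

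To prove (22), take $j>i$, put $J=J_{i,j}$, and let $L$ be the largest of $L_i,\dots,L_{j-1}$. As quadratic forms, $H_j\le JH_iJ^T+L\sum_{s=i+1}^jJ_{s,j}J_{s,j}^T$. The product $M_jN_j$ is the larger of $\|\!\wedge^2\!H_j\|^{1/2}$ and $\|H_j\|^{1/2}$. For unit vectors and $s\le s'$ we have $|J_{s,j}{\bf a}\wedge J_{s',j}{\bf a}'|\le\|J_{s,s'}\|\,\|\!\wedge^2\!J_{s',j}\|$. The Cauchy--Binet formula and $N_i\ge1$ then give
$$
M_jN_j\le L\,M_iN_i\sum_{i\le s\le s'\le j}\|J_{s,s'}\|\,\|\!\wedge^2\!J_{s',j}\|. \eqno{(23)}
$$
From below, $M_j\ge M_i|J{\bf u}_1|$ and $M_j\ge N_i|J{\bf u}_2|/L$, where ${\bf u}_1,{\bf u}_2$ are now the two leading eigenvectors of $H_i$. (If $N_i=1$, the second bound comes from the part $[i,i+1]$ of the integral in $H_j$.) The first estimate in (22) follows. For the second, write $m_j^\beta=(M_jN_j)^\beta/M_j^{2\beta}$ and use the two lower bounds with the powers $2\beta-\alpha$ and $\alpha$. We have $|J{\bf u}_k|\ge\|J\|\,|{\bf u}\cdot{\bf u}_k|$, where ${\bf u}$ is the leading right singular vector of $J$. By isotropy ${\bf u}$ is uniform and independent of $L$ and of all the norms. Both powers are less than $1$, so the average over ${\bf u}$ is finite. The conditional mean in (22) is therefore at most
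$$
Cm_i^{\beta-\alpha}\sum_{i\le s\le s'\le j}\big\langle L\,\|J\|^{\alpha-2\beta}\,\|J_{s,s'}\|^\beta\,\|\!\wedge^2\!J_{s',j}\|^\beta\big\rangle.
$$

Omit $L$ for the moment and use $\|J\|\ge e^{b_1(j)-b_1(i)}$. Each average then factorizes over the intervals $[i,s]$, $[s,s']$ and $[s',j]$. Within a factor, angular averaging lets us replace $e^{(\alpha-2\beta)b_1}$ by the same power of the norm, and then the $\beta$th power of the exterior norm by $e^{\beta(b_1+b_2)}$, at the cost of constants. Negative powers of the norm are again bounded by those of $e^{b_1}$. The three factors are thus bounded by multiples of the moments (7) with
$$
\bm\omega\cdot{\bf b}=(\alpha-2\beta)b_1,\qquad(\alpha-\beta)b_1,\qquad(\alpha-\beta)b_1+\beta b_2.
$$
The first two decay exponentially. The second does so because $\alpha<\beta$, which is where $\alpha<1/2$ is needed. For $d=2$ the third equals the first. For $d=3$ its growth rate at $\beta=1-\alpha$ is
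$$
2\alpha-1+\tfrac12\left[(2\alpha-1)^2+(1-\alpha)^2-\alpha^2/3\right]=\alpha\left(\tfrac73\alpha-1\right). \eqno{(24)}
$$
This is negative for $\alpha<3/7$, and remains so for slightly smaller $\beta$. The moments of $L$ grow only polynomially in $j-i$, and all conditions on the exponents are strict. H\"older's inequality therefore restores $L$. This proves (22) and the upper bound.

The {\it lower bound} comes from thin regions in which $g$ almost vanishes. They form where the earlier gradient is nearly orthogonal to the direction amplified by the recent flow. The same geometry produces the scar lines of advected rods \cite{wbm,hmv}. The angular structure functions of rods were found numerically to saturate, with the exponent calculated in a formal limit of the shape parameter, where it equals $1$ \cite{zhao}. Exact power-law tails are also known for the curvature of stretched field lines \cite{scmm}.

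Put $\ell=\ln(1/r)$ and take the first axis along ${\bf r}$. The signs $\lesssim$ and $\approx$ will ignore deterministic factors $e^{o(\ell)}$. Let ${\bf h}(t)$ be a path from ${\bf 0}$, of duration $O(\ell)$, with at most two linear pieces, $\sum_ih_i=0$ and $\dot h_1>\dots>\dot h_d$. Let ${\cal E}$ be the event that $|{\bf b}-{\bf h}|\le\ell^{2/3}$ and $L_j\lesssim1$ throughout. Since $L_j$ has all moments, the second condition can be arranged to fail with probability at most $r$. For the paths used below, the Cameron--Martin formula then gives
$$
{\rm Prob}({\cal E})\approx\exp\Big[-\frac12\int\sum_i(\dot h_i-\lambda_i)^2dt\Big].
$$
On ${\cal E}$ the path expansion bounds the $i$th row of $U_{s,t}$ by the size $e^{h_i(t)-h_i(s)}$ of its diagonal entry. Hence, for a vector with components $a_i$ along the columns ${\bf o}_i$ of $O_t$,
$$
|J_{s,t}^T{\bf a}|\approx\max_i|a_i|\,e^{h_i(t)-h_i(s)}. \eqno{(25)}
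$$
Induction in (21) also gives ${\bf R}_j=re^{b_1(j)}({\bf o}_1+o(1))$, as long as $re^{h_1(j)}$ stays below a fixed positive power of $r$.

First take the typical path $\dot h_i=\lambda_i$, up to the time at which $e^{\lambda j}\approx r^{-3/4}$. Then ${\rm Prob}({\cal E})\to1$. Since $\lambda_2\le0$, Eq.\ (25) gives $m_j\lesssim e^{-\lambda j}$, while $|{\bf R}_j|\lesssim re^{\lambda j}$. With probability tending to one, all the factors $\psi$ are at most $\ell^3$. By the first inequality in (19), each step of the sequence $F_j(w_j')$ is $\lesssim r$, and the final jump is $\lesssim r^{3/4}$. The angle $\Delta$ between the lines ${\bf n}$ at two points therefore obeys
$$
{\rm Prob}\big\{\Delta({\bf x},{\bf x}+{\bf r})>r^{2/3}\big\}\to0. \eqno{(26)}
$$

Now fix a small $\epsilon>0$ and let $j$ be the integer nearest to $(1+\epsilon)\ell$. Put $\delta=re^{b_1(j)}$. For $d=2$ keep the typical path and put $\eta=r^\epsilon e^{-h_1(j)}$. Then
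$$
{\rm Prob}({\cal E})\approx1,\qquad \eta\approx r^{1/2+3\epsilon/2},\qquad \delta\approx r^{1/2-\epsilon/2}.
$$
For $d=3$ take $\dot{\bf h}=(3,-1,-2)$ until time $\epsilon\ell$ and $\dot{\bf h}=(5,3,-8)/7$ afterwards, and put $\eta=e^{h_2(j)-h_1(j)}$. Then
$$
{\rm Prob}({\cal E})\approx r^{1/7+3\epsilon},\qquad \eta\approx r^{2/7+4\epsilon},\qquad \delta\approx r^{2/7-3\epsilon}.
$$
In both cases $\eta\,{\rm Prob}({\cal E})=r^{\zeta+O(\epsilon)}$ and $\delta^{4/3}\ll\eta\ll r^\epsilon\delta$. Let $a_i$ be the components of ${\bf n}_j$. On ${\cal E}$, Eqs.\ (18) and (25) give
$$
\begin{aligned}
|a_1|\le\eta,\quad |a_2|\ge c&\quad\Longrightarrow\quad g\lesssim r^\epsilon,\\
|a_1|\ge\eta r^{-\epsilon},\quad A_j\le C&\quad\Longrightarrow\quad g\gtrsim1.
\end{aligned} \eqno{(27)}
$$
In the first case, $|J_{s,j}^T{\bf n}_j|$ exceeds its value at $s=0$ by a factor $\gtrsim r^{-\epsilon}$, near $s=j$ for $d=2$ and near $s=\epsilon\ell$ for $d=3$. In the second case, the value at $s=0$ dominates all the others and is $\gtrsim1$.

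It remains to show that two points a distance $r$ apart can tell these cases apart. We do so by a reflection that changes $g$ at one point only. Condition on ${\cal F}_j$ and on ${\cal E}$, put the origin at ${\bf X}_j$, and write ${\bf R}={\bf R}_j$. Let $\phi$ be the flow map over a further time $t_1\le1$. Let $\phi_1$ and $\phi_{11}$ be its first two derivatives along ${\bf o}_1$ at the origin. As $t_1$ grows from zero, $\phi_1\wedge\phi_{11}$ has nonzero quadratic variation, because an isotropic velocity has ${\bf o}_1\wedge({\bf o}_1\cdot\nabla)^2{\bf v}\not\equiv0$. We may thus fix $t_1$ so that, with probability at least $c$, both $L_j\le C$ and $|\phi_1\wedge\phi_{11}|\ge c$. We work on this event.

Reflect the flow during this step through the moving point ${\bf X}'_t$, so that $\phi$ becomes
$$
\phi^*({\bf z})=2\phi({\bf R})-\phi(2{\bf R}-{\bf z}).
$$
The flow relative to ${\bf X}'_t$ keeps its law, and the remoter past seen from $\phi({\bf R})$ is independent of it. So the joint law of $g$ and $g'$ is unchanged. The Jacobians along ${\bf X}_t'$ are also unchanged, and so is $g'$ itself. If $g^*$ is the new value at ${\bf x}$, it follows that
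$$
\langle|g-g'|^p\rangle\ge2^{-p}\langle|g-g^*|^p\rangle. \eqno{(28)}
$$

Let $\bm\nu$ and $\bm\nu^*$ be the directions ${\bf n}$, at time $-(j+t_1)$, at the points ${\bf z}_0=\phi({\bf 0})$ and ${\bf z}_1=\phi^*({\bf 0})$. These points are $O(\delta^2)$ apart. We have ${\bf n}_j\parallel\nabla\phi({\bf 0})^T\bm\nu$ and ${\bf n}_j^*\parallel\nabla\phi(2{\bf R})^T\bm\nu^*$. So, up to factors bounded above and below,
$$
|a_1|=|\bm\nu\cdot\phi_1|,\qquad |a_1^*|=|\bm\nu^*\cdot(\phi_1+2\delta\phi_{11})+o(\delta)|. \eqno{(29)}
$$
The line $\bm\nu$ is uniform and independent of $\phi$. With probability at least $c\eta$ it lies in the part of a band around $\phi_1^\perp$ where $|a_1|\le\eta$, $|a_2|\ge c$ and $|\bm\nu\cdot\phi_{11}|\ge c$. There $g\lesssim r^\epsilon$.

On most of this rare event $\bm\nu^*$ is close to $\bm\nu$. To see it, choose ${\bf z}$ uniformly in the ball of radius $|{\bf z}_1-{\bf z}_0|$ about ${\bf z}_0$. By isotropy $\Delta({\bf z}_0,{\bf z})$ is independent of $\bm\nu$. By (26), the probability that $\bm\nu$ is in the band while $\Delta({\bf z}_0,{\bf z})>\eta$ is $o(\eta)$. Otherwise ${\bf n}({\bf z})$ lies in a band of width $C\eta$. The vector ${\bf z}_1-{\bf z}$ has a density at most $2^d$ times the uniform one on the centered ball of twice the radius. The same argument, now based at ${\bf z}$, shows that we lose only $o(\eta)$ more by requiring $\Delta({\bf z},{\bf z}_1)\le\eta$. Then $\bm\nu^*$ also lies in a band of width $C\eta$. The value of $A$ at ${\bf z}_1$ is independent of $\bm\nu^*$, so bounding it by a large constant costs an arbitrarily small multiple of $\eta$.

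We are left with probability at least $c\eta$, and there (29) gives $|a_1^*|\ge c\delta\ge\eta r^{-\epsilon}$, while $A_j^*\le C$. By (27), $g^*\gtrsim1$. The right side of (28) is therefore $\gtrsim\eta\,{\rm Prob}({\cal E})=r^{\zeta+O(\epsilon)}$. Letting $\epsilon\to0$ completes the proof of (6).

We can now read off the spectrum. The correlations in (5) are bounded by $D\langle G^2\rangle=\lambda$. So the one-dimensional spectrum of $\sqrt D\,G$ converges, against test functions of compact support, to $c_1^2E_g$, where $E_g$ is the spectrum of $g$. The second structure function of $g$ is $S_2(r)=2\int_0^\infty(1-\cos kr)E_g\,dk$. Let $\Pi(k)=\int_k^\infty E_g\,dk'$. Then $\Pi(k)\le Ck\int_0^{2/k}S_2\,dr\le k^{-\zeta+o(1)}$. Conversely, $S_2(r)\le r^2\int_0^kk'^2E_g\,dk'+4\Pi(k)$. For $r=k^{-1-\epsilon}$ the first term is at most $k^{-\zeta-2\epsilon+o(1)}$, which is negligible against $S_2(r)$. Hence
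$$
\int_k^\infty E_g(k')\,dk'=k^{-\zeta+o(1)}\qquad(k\to\infty). \eqno{(30)}
$$
In this integrated sense, which leaves room for logarithmic factors, $E_g\sim k^{-3/2}$ for $d=2$ and $E_g\sim k^{-10/7}$ for $d=3$. The autocorrelation is bounded and has a cusp in place of a logarithm:
$$
\langle g({\bf r})g({\bf 0})\rangle=\lambda-r^{\zeta+o(1)}. \eqno{(31)}
$$

Experiments use the surrogate $|\partial T/\partial x_1|$, with ${\bf r}$ along the same axis. By (17) its limit is proportional to $|\gamma_1|$, and it has the same exponents. Indeed, the upper bound was proved for the whole vector. For the lower bound, the first component of $J_j^T{\bf n}_j$ is $e^{b_1(j)}a_1$, so (27) holds with $|\gamma_1|$ in place of $g$.

Lastly, consider the dissipation-like fields of $T$ and $G$, whose measured intermittency exponents nearly coincide \cite{sbn}. The quantity $|\nabla G|^2=|(\nabla\nabla T)\hat{\bf n}|^2$ is a continuous function of the first two derivatives of $T$, except where the first vanishes and the second does not. The limit (17) gives that set no weight, since $\Theta'$ is stationary and $\Theta''$ vanishes almost everywhere on its zero set. The argument following (17) then gives
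$$
\int_\Omega D|\nabla T|^2d{\bf x}\to\int_\Omega g^2d{\bf x},\qquad \int_\Omega D^2|\nabla G|^2d{\bf x}\to\int_\Omega g^4d{\bf x} \eqno{(32)}
$$
in mean. The second limit field is exactly the square of the first. Both have all moments, so the intermittency exponents of their local averages are equal to zero. Their increments, however, obey (6), and their spectra obey (30). The upper bound follows from the Gaussian tails of $g$, and the lower bound from (27) and the analogue of (28) for $g^2$ and $g^4$.

To sum up, in a smooth white-in-time flow the locally averaged magnitude of the temperature gradient is governed, as $D\to0$, by the closed equation (4). Stretching and diffusive damping both remain of order one, so smoothness of the velocity does not pass the $-1$ law from $T$ to $G$. The spectral exponent of $G$, and of both dissipation-like fields, is $-3/2$ in two dimensions and $-10/7$ in three, for all the covariances of the flow and the source considered here. The effects of buoyancy, of a finite correlation time and of a rough velocity remain open.

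\end{document}
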